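# Absence of scalar ringing in negative mass topological black hole backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the s-wave of a scalar field with curvature coupling $\xi\le 3/16$ outside four-dimensional nonextremal topological AdS black holes. We prove that the entire quasinormal spectrum is purely imaginary if and only if the black hole mass is not positive. For negative mass all the frequencies are simple, while for positive mass all but finitely many modes oscillate. For negative mass holes down to half the temperature of the massless one, we also prove that the damping of every overtone grows strictly as $\xi$ decreases.

## 1 Introduction

A perturbed black hole usually relaxes through damped oscillations, whose complex frequencies depend only on the background and the field [1]. In anti-de Sitter (AdS) space these quasinormal modes were first examined by Chan and Mann [2]. Horowitz and Hubeny [3] related them to thermalization in the dual field theory, and Warnick [4] gave them a general mathematical definition.

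Wang, Abdalla and Mann [5] evolved the s-wave of a non-minimally coupled scalar numerically, for horizons of every genus $g$. For $\xi<1/6$ they found that the decay becomes faster as $\xi$ is lowered. They also saw ringing for positive mass, but none for higher genus holes of zero or negative mass.

Several parts of this picture have since been clarified. Aros, Martínez, Troncoso and Zanelli [6] solved the massless case exactly. Koutsoumbas and collaborators [7] studied electromagnetic and gravitational perturbations by numerical and asymptotic methods, and found that the frequencies move towards the imaginary axis when the mass is negative. Dias, Monteiro, Reall and Santos [8] related the scalar instability of nearly extremal hyperbolic holes to the near-horizon Breitenlohner–Freedman (BF) bound [9]. None of these results excludes oscillating scalar modes at negative mass. The radial equation then has five singular points in general, and is not of hypergeometric type. Self-adjointness controls only the growing modes, and a time evolution displays only the slowest ones.

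In this paper we settle the question for all overtones at once. We set the AdS radius to one and write the time dependence as $e^{st}$ with $s=-i\omega$, so that a mode does not ring exactly when $s$ is real. For every coupling allowed by the BF bound, $\xi\le3/16$, and with Dirichlet conditions, we prove the following for the s-wave.

**(I)** If $M>0$, for any genus, there are infinitely many quasinormal values of $s$, and only finitely many are real.

**(II)** If $g\ge2$ and $-1/(3\sqrt3)<M<0$, all quasinormal values are real and simple. They form a sequence $s_0>s_1>\dots\to-\infty$.

**(III)** In case (II), let $\kappa$ be the surface gravity. Each $s_n$ increases strictly with $\xi$ wherever $s_n>-3\kappa$. If $\kappa\ge1/2$, this holds for all $n$ and all $\xi\le 3/16$.

Statement (II) is the main result, and it covers every nonextremal negative mass. Statement (I) is the converse suggested by asymptotic calculations [7,10].

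The proof continues the wave function through complex $r$ to the inner horizon. Such continuations are familiar from monodromy methods [10,11]. We combine them with Green's identities on complex paths, in the manner of Hille and Sims [12], and with the Hermite–Biehler argument for real zeros [13].

Section 2 sets up the radial problem. Section 3 treats the different backgrounds in turn, and section 4 discusses the scope of the results.

## 2 Equations and analytical methods

The metric is

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=r^2-\epsilon+\frac{\mu}{r},\qquad \mu=-2M, \tag{1}$$

with $\epsilon=-1,0,1$ for $g=0$, $g=1$, $g\ge2$. The event horizon is at $r_+$, and $\kappa=f'(r_+)/2$. Put

$$m^2=-12\xi,\qquad \nu=\sqrt{m^2+9/4}\ge0,\qquad \Delta=\nu+3/2 .$$

A solution $e^{st}\varphi(r)$ of the wave equation with operator $\Box-\xi R$ obeys

$$(p\varphi')'=\Big(m^2+\frac{s^2}{f}\Big)r^2\varphi,\qquad p=r^2f. \tag{2}$$

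This is the equation studied in [5]. The Wronskian $[\varphi_1,\varphi_2]=p(\varphi_1\varphi_2'-\varphi_1'\varphi_2)$ is constant. With $r\varphi=\eta\chi$, eq. (2) becomes

$$(\eta^2f\chi')'=\eta^2\Big(\frac{s^2}{f}+\nu^2+W\Big)\chi,\qquad W=-\frac14-\frac{\mu}{r^3}-\frac{(f\eta')'}{\eta}. \tag{3}$$

For $\eta\propto r^{-1/2}$ we have $W=O(r^{-2})$.

The Dirichlet solution is the Frobenius series $\Phi=r^{-\Delta}(1+O(r^{-2}))$. It is entire in $s^2$ and holomorphic in $\mathrm{Re}\,\nu>-1/2$. The ingoing solution $H(s)$ is $(r-r_+)^{s/2\kappa}$ times a power series in $r-r_+$ with constant term $1/\Gamma(1+s/\kappa)$. It is entire in $s$ and $m^2$.

At $s=-N\kappa$, $N=1,2,\dots$, the solution $H$ is a nonzero multiple of $c_N(m^2)H(N\kappa)$. Here $c_N$ is the monic polynomial of degree $N$ whose vanishing removes the logarithm at $r_+$, known as the pole-skipping polynomial [14].

The quasinormal values, for which $\Phi$ is smooth in ingoing coordinates, are the zeros of

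$$F(s)=[H(s),\Phi]. \tag{4}$$

This function is real for real $s$. Since $[H(s),H(-s)]=-C_0\sin(\pi s/\kappa)$ with $C_0=2\kappa r_+^2/\pi$, we have

$$C_0\sin(\pi s/\kappa)\,\Phi=F(-s)H(s)-F(s)H(-s). \tag{5}$$

We need four general facts. Below, $C$ denotes constants that may change from line to line.

**Zeros with $\mathrm{Re}\,s\ge0$.** By (5), $F$ has no zero with $s$ imaginary and nonzero, and no double zero at $s=0$. If $F(s)=0$ with $\mathrm{Re}\,s>0$, eq. (3) gives

$$\int_{r_+}^\infty\Big[f|\chi'|^2+\Big(\frac{s^2}{f}+\nu^2+W\Big)|\chi|^2\Big]\frac{dr}{r}=0 . \tag{6}$$

Hence $s$ is real, and $s<s_{\max}$ for a constant independent of $\nu$. The zero is simple, because $F'(s)$ is a nonzero multiple of $s\int r^2\Phi^2dr/f$.

**Growth.** At a fixed regular point, the Frobenius solutions and their derivatives are bounded by $\exp(C|s|\ln|s|)$ for large $|s|$. Indeed, at distance at least $\kappa/4$ from the points $-N\kappa$, the recursion bounds the $n$th coefficient by $(C|s|^2)^n$ times the first. This controls the solution at distance $|s|^{-3}$ from the singular point, and Gronwall's inequality carries the bound to any regular point. The maximum principle covers the omitted discs. All the Wronskians below are therefore entire of order at most one.

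**Number of zeros.** Let $s=i\omega$ with $\omega$ large and real, and let $y=\int_r^\infty dr/f$. Then $\psi=r\Phi$ satisfies $\psi_{yy}=(V-\omega^2)\psi$ with $|V|\le C/y^2$. The quantity $\mathcal E=|\psi_y|^2+(\omega^2+y^{-2})|\psi|^2$ obeys $|\mathcal E_y|\le C\mathcal E/(y+y^2)$.

The series for $\Phi$ gives $\mathcal E\ge\omega^{-C}$ at $y=\omega^{-3}$, so a bound of this form also holds at $y=\infty$. Eq. (5) now yields $|F(i\omega)|^2\ge\omega^{-C}e^{\pi\omega/\kappa}$. Thus $F(s)F(-s)$ has order at most $1/2$ in $s^2$ and is not a polynomial. By Hadamard's theorem, $F$ has infinitely many zeros.

**The imaginary $r$ axis.** Let $\mu\neq0$, and continue a solution through the first quadrant to $r=i\rho$. There

$$(\rho^2h\varphi_\rho)_\rho=\Big(m^2-\frac{s^2}{h}\Big)\rho^2\varphi,\qquad h=h_1+\frac{i\mu}{\rho},\qquad h_1=\rho^2+\epsilon .$$

Write $\rho^2h\bar\varphi\varphi_\rho=K+iJ$. For real $s$,

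$$J_\rho=\mu\rho\Big(|\varphi_\rho|^2+\frac{s^2|\varphi|^2}{|h|^2}\Big),\qquad K_\rho=\rho^2h_1|\varphi_\rho|^2+\Big(m^2-\frac{s^2h_1}{|h|^2}\Big)\rho^2|\varphi|^2. \tag{7}$$

The Dirichlet solution has $J(\infty)=0$, and so $J/\mu<0$ for all $\rho$.

## 3 Analytical results

### 3.1 Schwarzschild AdS ($g=0$) and toroidal ($g=1$) backgrounds

Here $M>0$, and $r_+$ is the only root of $f$ with $\mathrm{Re}\,r\ge0$. Suppose that $F$ had real zeros $s\to-\infty$. For each of them $\Phi$ is a constant times $(r-r_+)^{s/2\kappa}$ times a real analytic function. Its continuation can therefore be normalized to be real on $(0,r_+)$.

Set $r=(2|\mu|/|s|)^{1/2}z$ and make $(\Phi,\Phi_z)$ a real unit vector at $z=1$. Eq. (2) tends to $(z\Phi_z)_z=4z^3\Phi$. Along a subsequence,

$$\Phi\to aI_0(z^2)+bK_0(z^2),$$

locally uniformly in the closed first quadrant without the origin. The constants $a,b$ are real and not both zero.

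At $z=i\tau$ the limit equals $(a-i\pi b)I_0(\tau^2)+bK_0(\tau^2)$, which is unbounded as $\tau\to\infty$. But $J/\mu<0$ becomes $\mathrm{Re}(\bar\Phi\Phi_\tau)\le0$ in the limit, so the modulus cannot increase. This contradiction, with the facts of section 2, proves (I) for $g=0,1$.

### 3.2 Higher genus backgrounds ($g\ge2$)

From now on $h_1=1+\rho^2$. The parameter used in [5] is $\beta=1/(\sqrt3\,r_+)$.

#### A. Positive mass ($0<\beta<1/\sqrt3$)

The other two roots of $f$ again have negative sum and positive product. The argument of section 3.1 applies unchanged, which completes (I).

#### B. Zero mass ($\beta=1/\sqrt3$)

Now $\kappa=1$ and

$$H\propto\frac1r\Big(\frac{r-1}{r+1}\Big)^{s/2}\frac{{}_2F_1\big(\tfrac12+\nu,\tfrac12-\nu;1+s;\tfrac{1-r}2\big)}{\Gamma(1+s)} . \tag{8}$$

Hence $s_n=-(n+\nu+\frac12)$. This is the formula of [6] at angular eigenvalue zero, which does occur on a compact horizon. We also read off that the roots of $c_N$ correspond to $\nu=\frac12,\frac32,\dots,N-\frac12$.

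#### C. Negative mass ($1/\sqrt3<\beta<1$)

Here $\mu>0$ and $\mu^2<4/27$. There is an inner horizon at $0<r_-<1/\sqrt3$, with $\kappa_-=-f'(r_-)/2$.

Put $\sigma=-s$. Let $u$ be the solution equal to $(r-r_-)^{\sigma/2\kappa_-}$ times a power series with constant term $1/\Gamma(1+\sigma/\kappa_-)$. Continuing all solutions through $\mathrm{Im}\,r>0$, define

$$E(\sigma)=e^{i\pi\sigma/2\kappa}\,[u,\Phi],\qquad E^*(\sigma)=\overline{E(\bar\sigma)} .$$

On $(r_-,r_+)$ write $H(\pm\sigma)=e^{\pm i\pi\sigma/2\kappa}\hat H(\pm\sigma)$. The entire functions $T_\pm=[u,\hat H(\pm\sigma)]$ are real for real $\sigma$. Eq. (5) gives

$$C_0\sin(\pi\sigma/\kappa)\,E=F(-\sigma)T_+e^{i\pi\sigma/\kappa}-F(\sigma)T_- . \tag{9}$$

The same formula holds for $E^*$ with $e^{-i\pi\sigma/\kappa}$. Subtracting,

$$C_0\,(E-E^*)=2iF(-\sigma)T_+ . \tag{10}$$

We will show that $|E^*|<|E|$ in the quadrant $Q=\{\mathrm{Re}\,\sigma>0,\ \mathrm{Im}\,\sigma<0\}$. The main work is to prove that $E$ has no zeros for real $\sigma\ge0$.

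**Step 1. A flux estimate.** *If $\sigma\ge\Delta$, and if $u$ and $\rho u_\rho$ are $O(\rho^{-3/2}\ln\rho)$ at large $\rho$, then $u$ cannot have $J(\infty)\le0$.*

Assume that it does. We derive incompatible lower and upper bounds on the constant term of $u$ at $r=0$.

On $(0,r_-)$, normalize $u$ to be real and positive near $r_-$. The function $w=-pu'/u$ satisfies

$$w'=w^2/p-(m^2+\sigma^2/f)r^2,\qquad w(r_-)=\sigma r_-^2>\tfrac34r_-^3 .$$

At any point where $w=\frac34r^3$,

$$\big(w-\tfrac34r^3\big)'=-\nu^2r^2-\big(\sigma^2-\tfrac9{16}r^2\big)r^2/f<0 .$$

No such point can be reached from the right, so $u$ is positive and decreasing. Thus $u=\text{const}-B\ln r+O(r\ln r)$ with $B\ge0$. If $B=0$ then $J(0^+)=0$, and (7) gives $J(\infty)>0$. We may therefore take

$$u=c-\ln r+O(r\ln r),\qquad c\ \text{real}. \tag{11}$$

*Lower bounds on $c$.* Let $q=rf/\mu$, which lies in $(0,1)$. Define $x$ by $dx=\mu\,dr/p$ and $x=\ln r+o(1)$ as $r\to0$. Then

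$$u_{xx}=d_1u,\qquad d_1=\sigma^2r^4/\mu^2+m^2r^3q/\mu .$$

Since $(x-\ln r+\ln q)'=2r^2/(\mu q)>0$, we have $r\le qe^x$.

The function $b=-u_x/u$ is bounded as $x\to\infty$, and $1/b=c-x+o(1)$ as $x\to-\infty$. For any real $v$,

$$(bv^2)_x=(bv+v_x)^2-v_x^2-d_1v^2 .$$

If $v(\infty)=0$ and $v=x_1-x+o(1)$ at $-\infty$, integration gives

$$c\ge x_1-\lim_{x_0\to-\infty}\Big[\int_{x_0}^\infty(v_x^2+d_1v^2)\,dx-(x_1-x_0)\Big]. \tag{12}$$

We use (12) twice. First, $\lambda=r/\mu$ lies in $(0,3/2)$, and

$$q=1-\lambda+\mu^2\lambda^3\le q_*:=(1-2\lambda/3)^2(1+\lambda/3).$$

The maximum of $\lambda^2q_*^2$, at $\lambda=3(\sqrt3-1)/4$, is below $0.069$. That of $\lambda q_*^3$, at $\lambda=(9\sqrt5-15)/20$, is below $0.107$. Hence $d_1\le Le^{2x}$, where

$$L=0.069\,\sigma^2+0.107\max(m^2,0).$$

With $\gamma$ Euler's constant, the choice $v=K_0(\sqrt L\,e^x)$ gives

$$c\ge\ln(2/\sqrt L)-\gamma . \tag{13}$$

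Second, define $R_0$ by $\max(\sigma^2R_0^4/\mu^2,\ \nu^2R_0^3/\mu)=1$. Then $d_1\le(e^x/R_0)^4+(e^x/R_0)^3$. The choice $v=\max(\ln R_0-x,0)$ gives

$$c\ge\ln R_0-\tfrac1{32}-\tfrac2{27}>\ln R_0-0.106 . \tag{14}$$

*Upper bounds on $c$.* On the imaginary axis, (11) gives $J=-\mu(c-\ln\rho)+o(1)$ and $K=\pi\mu/2+o(1)$ as $\rho\to0$. Let $Y=\rho h_1/\mu$ and

$$G=J+k\big(K+\tfrac34\rho^3|u|^2\big),\qquad k=\begin{cases}0,&\sigma\mu\le2,\\ (1+Y^2)^{-1},&\sigma\mu>2.\end{cases}$$

Since $J<0$, $u$ has no zeros on this axis. With $\zeta=u_\rho/u$, eq. (7) gives

$$G_\rho=|u|^2\big(a|\zeta|^2+\mathrm{Re}(P\zeta)+D\big),$$

where

$$a=\mu\rho(1+kY),\qquad P=k_\rho\rho^2h+\tfrac32k\rho^3,$$

$$D=D_0(1-kY)+k\nu^2\rho^2+\tfrac34k_\rho\rho^3,\qquad D_0=\frac{\sigma^2\rho^3}{\mu(1+Y^2)} .$$

Consider the case $\sigma\mu>2$, so that $\sigma^2>27$. We have $k_\rho=-2k^2Y(1+3\rho^2)/\mu$ and $\rho^2|h|^2=\mu^2/k$. From $\mu^2<4/27$ one checks that

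$$kh_1(1+3\rho^2)\le1,\qquad k(1+3\rho^2)^2\le1,\qquad k_\rho\rho^2h_1\le-6k\rho^3 .$$

The last inequality gives $\mathrm{Re}\,P\le0$ and $|P|\le|k_\rho|\rho^2|h|$. The first two then give

$$\frac{|P|^2}{4a}\le\frac{D_0}{(\sigma\mu)^2}\le\frac{D_0}4,\qquad \tfrac34|k_\rho|\rho^3\le\frac{3D_0}{2\sigma^2}\le\frac{D_0}{18}.$$

Also $kY\le1/2$. In both cases, therefore, $D-|P|^2/4a\ge\mu d_2/\rho$, where

$$(1+Y^2)\,d_2=\begin{cases}\sigma^2\rho^4/\mu^2,&\sigma\mu\le2,\\[2pt] \tfrac7{36}\sigma^2\rho^4/\mu^2+\nu^2\rho^3/\mu,&\sigma\mu>2.\end{cases} \tag{15}$$

In particular $G$ increases to $G(\infty)=J(\infty)\le0$, so $X=-\mu|u|^2/G$ is positive. Minimizing over $\zeta$, and using $\mathrm{Re}\,P\le0$ and $a\ge\mu\rho$, we find

$$-\mu\Big(\frac1X\Big)_\rho\ \ge\ D-\frac{|P+2\mu/X|^2}{4a}\ \ge\ \frac\mu\rho\Big(d_2-\frac1{X^2}\Big).$$

In terms of $x=\ln\rho$ this reads $X_x\ge d_2X^2-1$. At $-\infty$ we have $X=c+\frac\pi2k(0)-x+o(1)$. For any real $j(x)$ it follows that

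$$(j^2X)_x\ge-j^2-j_x^2/d_2 .$$

Take $j=(1+z+z^2/2)e^{-z}$ with $z=\rho/R$, for a length $R>0$. To discard the boundary term at infinity, first use $\max(j-\delta,0)/(1-\delta)$ and then let $\delta\to0$. The integrals needed are

$$\int_{x_0}^\infty j^2dx=\ln R-x_0+\tfrac{59}{32}-\ln2-\gamma+o(1),\qquad \int j_x^2z^n\,dx=\frac{(n+5)!}{2^{n+8}} .$$

We obtain

$$c+\frac\pi2k(0)\le\ln R+0.574+\int\frac{j_x^2}{d_2}\,dx . \tag{16}$$

For $\sigma\mu\le2$ this is

$$c\le\ln R+0.574+\frac1{\sigma^2}\Big(\frac{\mu^2}{16R^4}+\frac3{32R^2}+\frac{15}{16}+\frac{315R^2}{64}\Big). \tag{17}$$

*Comparison.* Recall that $m^2=\Delta(\Delta-3)$ and $3/2\le\Delta\le\sigma$. There are three ranges.

(i) Let $\sigma\le3$. Then $\sigma\mu<2$ and $m^2\le0$, so (13) gives $c+\ln\sigma\ge1.45$. Eq. (17) with $R=0.36$ gives

$$c+\ln\sigma\le\ln\sigma-0.447+2.851/\sigma^2 .$$

The right side is convex in $\ln\sigma$ and is below $1.23$ at $\sigma=3/2$ and $\sigma=3$. This is a contradiction.

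(ii) Let $\sigma\ge3$ and $\sigma\mu\le2$. Then $L\le0.176\sigma^2-0.321\sigma$, so (13) gives $c+\ln\sigma\ge0.98+0.9/\sigma$. Eq. (17) with $R=1/\sigma$ gives $c+\ln\sigma\le0.92+0.5/\sigma$, again a contradiction.

(iii) Let $\sigma\mu>2$, and take $R=R_0$. Since $R_0^2\le\mu/\sigma\le\mu^2/2\le2/27$,

$$1+Y^2\le1+\tfrac12z^2+\tfrac2{27}z^4+\tfrac2{729}z^6 .$$

By the definition of $R_0$, either $(1+Y^2)d_2\ge\frac7{36}z^4$ for all $z$, or $(1+Y^2)d_2\ge z^3$ for all $z$. The integral in (16) is then below $0.811$ or $0.315$ respectively. Hence $c\le\ln R_0-0.18$, contradicting (14).

This proves the flux estimate.

**Step 2. Real $\sigma\ge0$.** Suppose $E(\sigma)=0$, so that $u$ is a multiple of $\Phi$ and $J(\infty)=0$. Step 1 excludes $\sigma\ge\Delta$. For $\sigma<\Delta$, eq. (7) gives

$$\big(K+\Delta\rho^3|u|^2\big)_\rho=\rho^2h_1\Big|u_\rho+\frac{\Delta\rho u}{h_1}\Big|^2+\Big(\frac{\Delta^2}{h_1}-\frac{\sigma^2h_1}{|h|^2}\Big)\rho^2|u|^2>0 .$$

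The bracket on the left vanishes at infinity. But $u$ can be taken real on $(0,r_-)$, with $u=\text{const}-B\ln r+\dots$, and the bracket then tends to $\pi\mu B^2/2\ge0$ at $\rho=0$. This is impossible. Hence $E\ne0$ and $|E^*/E|=1$ for $\sigma\ge0$.

**Step 3. Imaginary $\sigma$.** Let $\sigma=-i\omega$ with $\omega>0$. Then $|F(\sigma)|=|F(-\sigma)|\ne0$. The quadratic identity among Wronskians gives

$$|T_+|^2-|T_-|^2=[u,\bar u]\,[\hat H(\sigma),\overline{\hat H(\sigma)}]>0,$$

because the factors, evaluated at $r_-$ and $r_+$, are positive multiples of $\sigma$ and $-\sigma$. So $z=F(\sigma)T_-/(F(-\sigma)T_+)$ has $|z|<1$. By (9), $E\ne0$ and

$$\Big|\frac{E^*}{E}\Big|=\Big|\frac{e^{-\pi\omega/\kappa}-z}{e^{\pi\omega/\kappa}-z}\Big|<1 . \tag{18}$$

**Step 4. No zeros of $E$ in $Q$.** We first exclude zeros with $|\sigma|+\nu$ large. We use a path from $r_-$ to infinity in the upper half plane, with unit tangent $e$, on which the real and imaginary parts of

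$$-\bar e\qquad\text{and}\qquad-(1+|r|^2)\,e/f \tag{19}$$

are bounded below by a positive constant.

Fix $\theta\in(\pi/2,2\pi/3)$ with $|\cos\theta|<\mu|\cos2\theta|$, and a small $\delta>0$. The path has three straight pieces.

1. Leave $r_-$ with $\arg e=\pi-\delta$, and stop when $\arg r=\pi/3$. Here $f\bar e/|r-r_-|=(r-r_+)(r+r_++r_-)/r$. This fraction has argument in $(2\pi/3-\delta,\pi)$ and imaginary part at least $\mathrm{Im}\,r=|r-r_-|\sin\delta$.
2. Continue with $\arg e=3\pi/4$ until $\arg r=\theta$. Here $f=(\mu/r)(1+O(\delta))$, so $\arg(f\bar e)$ is within $O(\delta)$ of $[7\pi/12,11\pi/12]$.
3. Follow the ray $r=\tau e^{i\theta}$. Here $f\bar e=\tau^2e^{i\theta}-e^{-i\theta}+\mu e^{-2i\theta}/\tau$ lies in the open second quadrant, by the choice of $\theta$.

Each piece therefore has the property (19).

In (3) take $\eta$ smooth and positive along the path, equal to $1$ until past the last corner and to $|r|^{-1/2}$ far out. Then $|W|\le C/(1+|r|^2)$. If $E(\sigma)=0$ with $\sigma=|\sigma|e^{-i\alpha}\in Q$, the boundary terms vanish at both ends, and

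$$\int\eta^2\Big[f\bar e\,|\chi'|^2+e\Big(\frac{\sigma^2}{f}+\nu^2+W\Big)|\chi|^2\Big]|dr|=0 .$$

Multiply by $-e^{i\alpha}$ and take the real part. By (19), the coefficient of $|\chi'|^2$ is nonnegative. The coefficient of $|\chi|^2$ is at least

$$\frac{C^{-1}(|\sigma|^2+\nu^2)-C}{1+|r|^2},$$

with $C$ depending only on $\mu$. Thus $|\sigma|+\nu$ is bounded.

By Steps 2 and 3, no zero lies on the boundary of $Q$ for any $\nu\ge0$. The number of zeros in $Q$ is then independent of $\nu$, by the argument principle. It is zero for large $\nu$, and hence always.

**Step 5. Reality and simplicity.** The ratio $S=E^*/E$ is holomorphic on $\bar Q$, and $|S|\le1$ on the boundary. A nonzero entire function of order at most one exceeds $\exp(-|\sigma|^{3/2})$ in modulus on a sequence of circles with radii tending to infinity [15]. On these circles $|S|\le\exp(2|\sigma|^{3/2})$. Since $3/2<2$, the Phragmén–Lindelöf principle for a quadrant gives $|S|\le1$ in $Q$. By Steps 2 and 3, $S$ is not constant, so $|S|<1$ in $Q$.

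Eq. (10) now shows that $F(-\sigma)\neq0$ in $Q$. By complex conjugation and section 2, every zero of $F$ is real.

On the positive $\sigma$ axis $|S|=1$, while $|S|<1$ on one whole side of it. This forces $S'\ne0$ there. The positive zeros of $E-E^*=E(1-S)$ are therefore simple, and by (10) so are those of $F(-\sigma)$. Together with section 2, this proves (II).

**Step 6. Dependence on $\xi$.** By (II), each $s_n$ is an analytic function of $\nu\ge0$. To prove (III) we fix a real $s$ and count the zeros of $F(s,\nu)$ in the half plane $\mathrm{Re}\,\nu>0$.

*There are no zeros with $|\nu|$ large and $\mathrm{Re}\,\nu\ge0$, uniformly for bounded $s$.* In the proper distance $\ell=\int_{r_+}^rdr/\sqrt f$, the function $\vartheta=rf^{1/4}\varphi$ obeys $\vartheta_{\ell\ell}=(\nu^2+U)\vartheta$. Here $U=(s^2/\kappa^2-\frac14)\ell^{-2}+O(1)$ near $0$, and $U$ decays exponentially at infinity.

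Put $z=\nu\ell$ and evaluate the Wronskian at $|z|=Z$. By its Volterra equation, the Dirichlet solution is proportional to $e^{-z}(1+O(1/Z))$, with the corresponding estimate for its derivative. By its Frobenius series, the rescaled ingoing solution tends to $\sqrt{2\pi z}\,I_{s/\kappa}(z)$ as $|\nu|\to\infty$. Their Wronskian in $z$ is $2+O(1/Z)+o(1)$. It is nonzero if we take first $Z$ and then $|\nu|$ large.

*The count.* Assume for the moment the property

$$(\mathrm P_N):\quad c_1,\dots,c_N\ \text{have no root in}\ (-\infty,-9/4],$$

and let $s>-(N+1)\kappa$. For imaginary $\nu$, $H$ is then a real nonzero solution. If $\nu\ne0$, $\Phi$ and $\bar\Phi$ are independent, so $F\ne0$. At $\nu=0$, $\Phi$ and $\partial_\nu\Phi$ are independent solutions, so a zero there is simple in $\nu$.

For $s>s_{\max}$ there are no zeros in $\mathrm{Re}\,\nu>0$, by (6). As $s$ decreases, zeros can enter only through $\nu=0$, at most one each time $s$ passes a value $s_n(0)$. Their number, with multiplicity, is thus at most $\#\{n:s_n(0)>s\}$.

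On the other hand, every $s_n(\nu)$ lies below $s$ for large $\nu$. Each $n$ with $s_n(0)>s$ therefore supplies a different positive zero. These must be all the zeros, and they are simple. It follows that

$$\frac{ds_n}{d\nu}=-\frac{\partial_\nu F}{\partial_sF}\ne0\qquad\text{wherever}\quad s_n>-(N+1)\kappa .$$

The sign is negative, because $s_n$ eventually leaves this range downwards. The count also shows that all roots of $c_1,\dots,c_N$ are real, since a root of $c_i$ gives a zero of $F(-i\kappa,\nu)$.

*Verification of $(\mathrm P_N)$.* The property holds at $\mu=0$ by (8), and it is open in $\mu$. While it holds, the roots are real and exceed $-9/4$. As $\mu$ grows it can therefore first fail only through a root at $m^2=-9/4$.

For $N=1,2$, put $\varphi=\hat\varphi\exp(-\sigma\int dr/f)$ with $\sigma=N\kappa$, so that

$$(p\hat\varphi')'-2\sigma r(r\hat\varphi)'+\tfrac94r^2\hat\varphi=0 .$$

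Expand at $r_+$, using $2\kappa r_+=3r_+^2-1$. The obstructions to a power series with $\hat\varphi(r_+)=1$ are proportional to

$$1-\tfrac34r_+^2\qquad\text{and}\qquad6-15r_+^2+\tfrac{153}{16}r_+^4 .$$

Both are positive, so $(\mathrm P_2)$ holds for every mass.

Finally let $\kappa\ge1/2$, a condition that persists as $\mu$ is lowered to zero. For $N\ge3$ we have $\sigma=N\kappa\ge3/2$, which is the value of $\Delta$ at $\nu=0$. If $c_N(-9/4)=0$, every solution is $(r-r_+)^{-N/2}$ times a function holomorphic at $r_+$. A constant multiple of $u$ is then real on $(r_+,\infty)$, and behaves as $r^{-3/2}(a_1\ln r+a_0)$ with real $a_0,a_1$.

On the imaginary axis this gives $J(\infty)=-\pi a_1^2/2\le0$, which Step 1 forbids. Hence $(\mathrm P_N)$ holds for all $N$. Since $\nu$ decreases as $\xi$ increases, (III) follows.

## 4 Conclusions and discussion

The sign of the mass decides whether the scalar s-wave can ring. For positive mass all but finitely many modes oscillate, whatever the genus. For zero or nonextremal negative mass none does, for any $\xi\le3/16$. At negative mass the frequencies never collide as $M$ and $\xi$ vary. The absence of ringing seen in [5] for particular parameters is therefore a property of the complete spectrum.

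The increase of damping with decreasing $\xi$ holds for every overtone when $\kappa\ge1/2$. This includes $1/\sqrt3<\beta\le0.75$, about four fifths of the negative mass interval, and in particular the hole $\beta=0.6$ evolved in [5]. For colder holes we have proved it only for $s_n>-3\kappa$, a range that contains all growing modes. Monotonicity of the deeper overtones of those holes remains open.

Statement (I) does not say that the least damped mode rings. Each simple real zero at $M=0$ stays real for sufficiently small positive $M$. Moreover, with the Dirichlet condition used here the massless hole has no growing mode up to $\xi=3/16$, so the amplification reported in [5] for all $\xi>1/6$ does not follow from this spectrum.

The restriction to the s-wave cannot simply be dropped. For angular eigenvalues above $1/4$ the frequencies at $M=0$ have nonzero real parts [6], and by continuity some keep them for small negative $M$. Eigenvalues in $(0,1/4]$ and the extremal hole $\beta=1$ are not covered by our argument.

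## References

[1] K. D. Kokkotas and B. G. Schmidt, *Living Rev. Rel.* **2**, 2 (1999).

[2] J. S. F. Chan and R. B. Mann, *Phys. Rev.* **D 55**, 7546 (1997); **D 59**, 064025 (1999).

[3] G. T. Horowitz and V. E. Hubeny, *Phys. Rev.* **D 62**, 024027 (2000).

[4] C. M. Warnick, *Commun. Math. Phys.* **333**, 959 (2015), arXiv:1306.5760.

[5] B. Wang, E. Abdalla and R. B. Mann, *Phys. Rev.* **D 65**, 084006 (2002), hep-th/0107243.

[6] R. Aros, C. Martínez, R. Troncoso and J. Zanelli, *Phys. Rev.* **D 67**, 044014 (2003), hep-th/0211024.

[7] G. Koutsoumbas, S. Musiri, E. Papantonopoulos and G. Siopsis, hep-th/0606096; G. Koutsoumbas, E. Papantonopoulos and G. Siopsis, arXiv:0801.4921.

[8] Ó. J. C. Dias, R. Monteiro, H. S. Reall and J. E. Santos, *JHEP* **11**, 036 (2010), arXiv:1007.3745.

[9] P. Breitenlohner and D. Z. Freedman, *Annals Phys.* **144**, 249 (1982).

[10] L. Motl and A. Neitzke, *Adv. Theor. Math. Phys.* **7**, 307 (2003); J. Natário and R. Schiappa, *Adv. Theor. Math. Phys.* **8**, 1001 (2004).

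[11] A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, *Class. Quant. Grav.* **30**, 165005 (2013).

[12] E. Hille, *Ordinary Differential Equations in the Complex Domain* (Wiley, 1976); A. R. Sims, *J. Math. Mech.* **6**, 247 (1957).

[13] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (AMS, 1980), ch. VII.

[14] M. Blake, R. A. Davison and D. Vegh, arXiv:1904.12883; Y. Ahn, V. Jahnke, H.-S. Jeong, K.-Y. Kim, K.-S. Lee and M. Nishida, arXiv:2006.00974.

[15] E. C. Titchmarsh, *The Theory of Functions*, 2nd ed. (Oxford, 1939), chs. V and VIII.
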